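\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\myparagraph}[1]{\medskip{\noindent\bf{#1}~~}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Solving Capacitated Terminal Backup\\ with Bounded Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacitated terminal backup problem asks for a cheapest network in which every terminal $t$ has $r(t)$ edge-disjoint paths to the other terminals. Its complexity is an open question of Bern\'ath, Kobayashi and Matsuoka, and the best known polynomial algorithms give a $4/3$-approximation.

We solve the problem exactly, in deterministic polynomial time, for every fixed bound on the requirements. The graph, the number of terminals, the capacities and the costs are arbitrary. The algorithm rests on an Adjacency Theorem for packings of paths and tripods. For unbounded requirements the question remains open.
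\end{abstract}

\section{Introduction}

Most network design problems become NP-hard once the network is allowed to branch at vertices that need not be connected. Terminal backup is a notable exception. Here a terminal does not have to reach a prescribed partner: any other terminal will do.

\myparagraph{Terminal backup}was shown to be polynomially solvable by Anshelevich and Karagiozova \cite{AK} when each terminal needs a single path. Bern\'ath, Kobayashi and Matsuoka \cite{BKM} generalized the problem by giving each terminal $t$ a requirement $r(t)$. They solved the case in which every edge may be bought arbitrarily often, and asked about the {\bf capacitated} case. If all vertices are terminals, this case is the capacitated $b$-edge cover problem and is polynomially solvable, see \cite{Schrijver}. In general it has resisted exact algorithms. Fukunaga \cite{Fukunaga} proved that its linear relaxation is half-integral and derived a $4/3$-approximation, which Hirai \cite{Hirai} implemented combinatorially. The exact complexity is stated as open in \cite{Fukunaga,Hirai,HI}. To our knowledge it was unknown even when all requirements are two.

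\myparagraph{This work: bounded requirements.}
We give a deterministic exact algorithm that is polynomial for every fixed value of $R=\max_t r(t)$ (Theorem~\ref{thm:main}). The exponent grows linearly with $R$, so we do not settle the question of \cite{BKM} for unbounded requirements.

An optimal network can be split into paths and tripods that join distinct terminals. Paths alone can be handled by matroid parity. The difficulty is that there may be many tripods, all competing with the paths for capacity.

{\bf Our contributions} address this in three steps. First, two optimal solutions that are adjacent in the solution polytope differ in the parity of only two vertices (Section~\ref{sec:adj}). Second, all tripods of an optimal solution belong to a list that can be computed in advance (Section~\ref{sec:list}). This is the only step that needs $R$ to be bounded. Third, the tripods of the current solution can be traded for suitably priced artificial terminals, after which one more unit of requirement creates at most one tripod (Section~\ref{sec:alg}). Section~\ref{sec:disc} describes what is missing for the general case.

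\myparagraph{Related work: path packings and general factors.}
Cheapest packings of edge-disjoint paths with prescribed degrees at the terminals were found by Burlet and Karzanov \cite{BK}. Yamaguchi \cite{Yamaguchi} reduced the vertex-disjoint problem to weighted linear matroid parity, which is solved by the algorithm of Iwata and Kobayashi \cite{IK}. We use this as a subroutine. The role of paths and three-legged trees in terminal backup is already visible in \cite{AK,BKM}.

Theorems asserting that two parity changes suffice are known for weighted general factors and for valuated jump systems \cite{DP,Kobayashi}. There the constraint at a vertex depends only on its degree. At the center of a tripod it also depends on where the three legs end, so those theorems do not apply directly.

\myparagraph{Recent related work.}
Shao and Xu \cite{SX} gave a short proof for jump systems: they insert a third optimal solution between two given ones and apply induction to the two resulting pairs. The induction in Section~\ref{sec:adj} follows this pattern. Zhao and Xiao \cite{ZX} find shortest disjoint paths by describing regions of an optimal solution through distances and a bounded number of marks. Section~\ref{sec:list} uses a much simpler argument in the same spirit.

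\section{Definitions and Notations}\label{sec:not}

An instance of \emph{capacitated terminal backup} consists of an undirected graph $G=(V,E)$, terminals $T\subseteq V$, costs $c:E\to\ZZ_{\ge0}$, capacities $\mu:E\to\ZZ_{\ge0}\cup\{\infty\}$ and requirements $r:T\to\ZZ_{\ge0}$. A \emph{solution} is a multiset of edges with at most $\mu(e)$ copies of each edge $e$ that contains, for each $t\in T$ separately, $r(t)$ edge-disjoint paths from $t$ to $T\setminus\{t\}$. Let $n:=|V|+|E|$ and $R:=\max_t r(t)\ge1$. Our main result is the following.

\begin{theorem}\label{thm:main}
A deterministic algorithm finds a solution of minimum cost, or reports that there is none, in time $(nR)^{O(R)}$ times a polynomial in the input length.
\end{theorem}

We work with a vertex-disjoint version of the problem. A \emph{network} is a graph, possibly with parallel edges, with positive edge costs $c$ and a set of pairwise non-adjacent vertices of degree one, called \emph{pins}. Every pin has a \emph{color} and is either \emph{mandatory} or \emph{optional}. The \emph{price} of a pin is the cost of its edge. An edge is \emph{inner} if neither of its ends is a pin. A network is \emph{subcubic} if all degrees are at most three.

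A \emph{piece} is a path joining two pins of different colors, or a tripod. A \emph{tripod} consists of three paths, its \emph{legs}, from pins of three different colors to a common \emph{center}, with no other common vertex. The color of a leg is that of its pin. A \emph{partial packing} is a vertex-disjoint union of pieces, and we identify it with its edge set. It is a \emph{packing} if it covers all mandatory pins. A packing of minimum cost is \emph{optimal}, and $\opt$ denotes this cost. A \emph{spur} is a piece that is a path with one mandatory and one optional end. Its color is that of its mandatory end.

\begin{prop}\label{prop:pieces}
Every piece of an optimal packing is a path with two mandatory ends, a spur, or a tripod with three mandatory pins.
\end{prop}
\begin{proof}
A path with two optional ends can be deleted, and so can a leg with an optional pin.
\end{proof}

For packings $A$ and $B$, let $D(A,B)$ be the set of vertices of odd degree in $A\sd B$. It consists of the pins covered by exactly one of the two packings and the vertices that are a center in exactly one of them. Its size is even, and for every packing $Q$ one has
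\begin{equation}\label{eq:triangle}
D(A,B)=D(A,Q)\sd D(Q,B).
\end{equation}

We need one algorithmic result. Suppose a graph with nonnegative integer lengths and a set of colored terminals is given, and consider families of vertex-disjoint paths, each joining two terminals of different colors, such that every terminal is an end of a path. By \cite{Yamaguchi,IK}, one can find such a family of minimum total length, or report that there is none, in deterministic polynomial time.

\begin{prop}\label{prop:oracle}
For nonnegative integer costs, a cheapest packing without tripods can be found in polynomial time, if one exists.
\end{prop}
\begin{proof}
Take the pins as terminals. For each $k$ up to the number of optional pins, add $k$ terminals of one new color and join them to all optional pins by edges of length zero. The families above then correspond to the packings without tripods that leave exactly $k$ optional pins uncovered.
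\end{proof}

\section{Adjacency Theorem for Packings}\label{sec:adj}

The networks in this section are arbitrary. In particular, we make no assumption on the degrees or on the number of pins of a color.

\subsection{The Adjacency Theorem}

\begin{theorem}\label{thm:adj}
If $A$ and $B$ are the only optimal packings of a network, then $|D(A,B)|\le2$.
\end{theorem}

We will use it in the following form.

\begin{cor}\label{cor:step}
Let $A$ be an optimal packing and $p$ a pin. If some optimal packing differs from $A$ on whether it covers $p$, then there is an optimal packing $B$ with $D(A,B)=\{p,q\}$ for some vertex $q$.
\end{cor}
\begin{proof}
Consider the convex hull of the incidence vectors of the optimal packings. Its cone at the vertex $A$ is generated by the edges at $A$, so some neighbor $B$ of $A$ differs from $A$ on $p$. After a small perturbation of the costs, $A$ and $B$ are the only optimal packings. Now apply Theorem~\ref{thm:adj}.
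\end{proof}

The rest of this section proves the theorem. We begin with the case without tripods. It is an instance of the exchange property of Pfaffians, and we include the short argument.

\begin{lem}\label{lem:paths}
Theorem~\ref{thm:adj} holds if neither $A$ nor $B$ has a tripod.
\end{lem}
\begin{proof}
For a set $S$ of pins, let $f(S)$ be the least cost of a partial packing without tripods that covers exactly the pins in $S$, or $\infty$ if there is none.

Take an infinite field of characteristic two. Assign distinct field elements to the colors, and write $\xi_p$ for the element belonging to the color of the pin $p$. Take an indeterminate $y_e$ for each edge. Let $I$ contain two copies $v^0,v^1$ of every vertex $v$ that is not a pin. Define a symmetric matrix $M$ with zero diagonal, indexed by $I$ and the pins, as follows. Put $M(v^0,v^1)=1$. For each inner edge $e=uv$, add $y_e$ to $M(u^0,v^1)$ and to $M(u^1,v^0)$. For each edge $e=pv$ at a pin $p$, put $M(p,v^0)=y_e$ and $M(p,v^1)=\xi_py_e$. All other entries are zero.

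Let $\Pf(S)$ be the Pfaffian of the principal submatrix on $I\cup S$. Each of its terms projects to a vertex-disjoint union of paths with end set $S$ and of cycles, where an edge taken twice counts as a cycle. A path from $p$ to $p'$ has exactly two lifts, and together they contribute $(\xi_p+\xi_{p'})\prod y_e$. This vanishes exactly when $p$ and $p'$ have the same color. A union of disjoint paths is determined by its monomial, and cycles only add cost. Hence, if $y_e$ has weight $c(e)$, the least weight of a monomial of $\Pf(S)$ is $f(S)$.

Let $S$ and $S'$ be the sets of pins covered by $A$ and $B$, and let $p\in S\sd S'=D(A,B)$. In characteristic two, the Pfaffian identity of \cite{DW} reads
$$\Pf(S)\Pf(S')=\sum_{p'\in (S\sd S')\setminus\{p\}}\Pf(S\sd\{p,p'\})\,\Pf(S'\sd\{p,p'\}).$$
So some $p'$ satisfies $f(S\sd\{p,p'\})+f(S'\sd\{p,p'\})\le 2\opt$. Both sets contain all mandatory pins, so both are the pin sets of optimal packings. Thus $S\sd\{p,p'\}=S'$.
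\end{proof}

Call an edge \emph{common} to two packings if it belongs to both.

\begin{lem}\label{lem:reduce}
Let $A$ and $B$ be the only optimal packings. This property and the number $|D(A,B)|$ are preserved by
\begin{enumerate}
\item deleting an edge outside $A\cup B$, together with its pin if it has one;
\item contracting a common inner edge that has an end outside $D(A,B)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement is clear. For the second, let $g$ be the edge. Edges parallel to $g$ lie outside $A\cup B$, and we delete them first. The contraction turns $A$ and $B$ into packings of cost $\opt-c(g)$. Conversely, every packing of the contracted network becomes a packing of the original one after adding $g$ if necessary. So the images of $A$ and $B$ are the only optimal packings. The new vertex belongs to $D(A,B)$ if and only if exactly one end of $g$ did.
\end{proof}

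\subsection{Properties of a Minimal Counterexample}

Suppose that Theorem~\ref{thm:adj} fails, and fix a counterexample whose number $m$ of inner edges is minimum. We may assume the following.
\begin{itemize}
\item[(N1)] Every edge belongs to $A\cup B$.
\item[(N2)] No optional pin is covered by both $A$ and $B$.
\item[(N3)] No vertex is a center of both packings with the same three edges.
\item[(N4)] Every common inner edge joins a center of $A$ to a center of $B$, and both of its ends lie in $D(A,B)$.
\item[(N5)] Every common inner edge costs less than half as much as any edge that is not common.
\end{itemize}
Indeed, we obtain (N1) by deleting edges, and (N2) by making the pins in question mandatory. By minimality and Lemma~\ref{lem:reduce}, both ends of a common inner edge lie in $D(A,B)$. This gives (N4), because a piece has at most one center. A vertex violating (N3) is not in $D(A,B)$, so its three edges lead to pins, and we remove this component. Finally, lowering the cost of a common edge keeps $A$ and $B$ the only optimal packings, which gives (N5).

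We say that $A$ \emph{stops at $s$ with color $y$} if $A$ has a spur of color $y$ whose optional pin is adjacent to $s$. There is at most one such spur for each vertex $s$. The next lemma is the core of the proof.

\begin{lem}\label{lem:stop}
Let $v$ be a center of $B$, and let $e=vu$ be an edge of $B\setminus A$ on a leg of color $x$. Let $z\ne x$ be any color, possibly a new one. Then one of the following holds.
\begin{itemize}
\item[(a)] $A$ stops at $v$ with a color different from $z$.
\item[(b)] $A$ stops at $u$ with a color $y\ne z$, and $A$ does not stop at $v$ with a color different from $y$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\tau$ be the tripod of $B$ with center $v$. Its pins are mandatory, so their edges are common, and $e$ is inner.

\emph{A third optimal packing.}
Subdivide $e$ by a vertex $w$ into two halves of equal cost. The cost vectors for which $A$ and $B$ are the only optimal packings form a relatively open subset of the hyperplane $c(A)=c(B)$. After a small perturbation within it, two different edge sets have equal cost only if their incidence vectors differ by $\pm(\chi_B-\chi_A)$. By (N5), every common inner edge is still cheaper than $vw$.

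Attach to $w$ an optional pin $d$ of color $z$. Choose its price $\lambda$ so that the cheapest packing covering $d$ costs exactly $\opt$. Since $B-vw+wd$ is a packing, we have
\begin{equation}\label{eq:lambda}
\lambda\ge c(vw)>0.
\end{equation}
Let $Q$ be an optimal packing covering $d$. By Proposition~\ref{prop:pieces}, $d$ is the end of a spur, so $Q$ contains exactly one half $h=ws$ of $e$, where $s\in\{u,v\}$. The packing $Q$ is unique: a second one would differ from it by $\pm(\chi_B-\chi_A)$, and then one of the two would contain both halves.

So $A$, $B$ and $Q$ are the only optimal packings. Their incidence vectors are affinely independent. A small perturbation therefore makes any two of them the only optimal packings, and we can use the minimality of $m$ for such a pair.

\emph{Two smaller pairs.}
For the pair $A,Q$, delete the other half of $e$ and merge $h$ and $wd$ into a single edge. This leaves $m-1$ inner edges, so $D(A,Q)=\{d,q\}$ for some vertex $q$.

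For the pair $B,Q$, the edge $h$ is common and $w\notin D(B,Q)$. Contracting $h$ leaves $m$ inner edges. If Lemma~\ref{lem:reduce} allowed us to remove one more, then $D(B,Q)$ would also consist of $d$ and one other vertex, and \eqref{eq:triangle} would give $|D(A,B)|\le2$. Hence:
\begin{itemize}
\item[(i)] every inner edge of $A\setminus B$ belongs to $Q$;
\item[(ii)] both ends of every inner edge of $B\cap Q$ other than $h$ lie in $D(B,Q)$, and so each of them is a center of $B$ or of $Q$.
\end{itemize}

\emph{The shape of $Q$.}
By (N1) and (i), all inner edges of $A\sd Q$ belong to $B$. So $A\sd Q$ is a forest. It has only two vertices of odd degree, and is therefore a path $d,w,s,\dots,q$. The vertex $s$ has degree two in $Q$ and cannot have degree one in $A$. Thus the path continues from $s$ with an edge $g$.

Suppose that $g\in Q\setminus A$. Then $g$ lies on the spur of $Q$ that ends in $d$. If $g$ led to a pin, that pin would be optional, as $A$ does not cover it. This is impossible because $d$ is optional too. So $g$ is an inner edge of $B$. Its ends are not centers of $Q$, and by (ii) both are centers of $B$, which is again impossible. Hence $g\in A\setminus Q$.

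Suppose that $g$ is inner. Then it is common to $A$ and $B$ by (i), and so it lies in $\tau$. By (N4) it joins $v$ to a center $a$ of $A$. As $B$ has no cycle, $s=v$. The path cannot continue from $a$ with an edge of $A\setminus Q$, since $a$ would have degree one in $Q$. Nor can it continue with an edge $aa'$ of $Q\setminus A$. Such an edge would lie in $\tau$ and hence be inner, and $a$ would be a center of $Q$. Then $a'\neq v$ would be a center of neither $B$ nor $Q$, contrary to (ii). So $Q=A-g+vw+wd$, and $\lambda=c(g)-c(vw)<0$. This contradicts \eqref{eq:lambda}.

Consequently $g=sq$, where $q$ is a pin, and $Q=A-sq+sw+wd$. The pin $q$ is optional, so $A$ stops at $s$. The color $y$ of this spur differs from $z$, because in $Q$ the spur ends in $d$.

If $s=v$, then (a) holds. If $s=u$, then $c(uq)=c(uw)+\lambda\ge c(uw)+c(wv)$. If $A$ also stopped at $v$ with a color different from $y$, we could drop both optional pins and join the two spurs through $w$. This would give a packing cheaper than $A$. So (b) holds.
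\end{proof}

\subsection{Proof of Theorem~\ref{thm:adj}}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
Consider the minimal counterexample above. By Lemma~\ref{lem:paths} and symmetry, we may assume that $B$ has a center $v$. Call the three edges of $B$ at $v$ the \emph{ports}, and give each port the color of its leg. A port is \emph{private} if it is not in $A$. Any other port leads either to a mandatory pin or, by (N4), to the center of the piece of $A$ through $v$. At most one port is of the latter kind.

Suppose first that $A$ stops at $v$, with color $y$. Then every port that is not private has color $y$. So there is a private port of a color $x\ne y$. For this port and $z=y$, both alternatives of Lemma~\ref{lem:stop} fail. Hence $A$ does not stop at $v$.

Now let $e=vu$ be any private port, of color $x$. By Lemma~\ref{lem:stop}, for every $z\ne x$ the packing $A$ stops at $u$ with a color different from $z$. This color must therefore be $x$. Let $q$ be the optional pin at which this spur ends, and write $\bar e:=uq$. By (N2), $B-e+\bar e$ is a packing. It differs from $B$, and it differs from $A$ because $|D(A,B)|>2$. Thus
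\begin{equation}\label{eq:cheap}
c(e)<c(\bar e)\qquad\mbox{for every private port $e$.}
\end{equation}
We distinguish three cases according to the degree of $v$ in $A$.

\emph{Degree zero.} All ports are private. For two of them, $e_1$ and $e_2$, the packing $A-\bar e_1-\bar e_2+e_1+e_2$ joins two spurs of different colors. By \eqref{eq:cheap} it is cheaper than $A$, a contradiction.

\emph{Degree two.} Let $K$ be the piece of $A$ through $v$. If $K$ is a path, call the colors of its mandatory ends \emph{blocked}. If $K$ is a tripod, call the color of the leg through $v$ blocked. A port leading to a pin has a blocked color. If $K$ is a path, at most two colors are blocked and no port leads to a center of $K$. If $K$ is a tripod, one color is blocked and at most one port leads to its center. In both cases some private port $e$ has a color $x$ that is not blocked.

The spur containing $\bar e$ has color $x$, so it is not $K$. Replace $\bar e$ by $e$, thereby attaching this spur to $K$ at $v$. If $K$ is a path with two mandatory ends, we obtain a tripod. If $K$ is a spur, delete its part between $v$ and its optional pin. If $K$ is a tripod, delete its part between $v$ and its center, which leaves two paths. In each case we obtain a packing, and by \eqref{eq:cheap} it is cheaper than $A$.

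\emph{Degree three.} Now $v$ is a center of both packings, and everything above also applies with $A$ and $B$ exchanged. By (N4), the common edges at $v$ lead to pins. By (N3), each packing has a private port at $v$. Choose a private port $e$ of $B$ and a private port $e'$ of $A$, of the same color if possible. Then the color of $e$ does not occur on the other two legs of $A$ at $v$, and the color of $e'$ does not occur on the other two legs of $B$. Hence
$$A':=A-\bar e+e-e'+\bar e'\qquad\mbox{and}\qquad B':=B+\bar e-e+e'-\bar e'$$
are packings. Their costs add up to $2\opt$, so both are optimal. As $A'\ne A$, we have $A'=B$. But then $D(A,B)$ consists of just two pins, a contradiction.
\end{proof}

\section{The Tripods of an Optimal Packing}\label{sec:list}

In this section all networks are subcubic. We show that each leg of an optimal packing is part of a minimum cost flow that can be specified by little data.

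\subsection{Rerouting One Color}

Let $A$ be a partial packing and $x$ a color. Every mandatory pin of color $x$ covered by $A$ has an \emph{$x$-path}: its leg if it belongs to a tripod, and its whole piece otherwise. We direct these paths away from their pins and let $Z_0$ be the set of their last vertices. Let $Z$ consist of $Z_0$, all vertices of $A$ that lie on no $x$-path, and all pins whose color is not $x$.

A \emph{linkage} is a family of vertex-disjoint paths that start at mandatory pins of color $x$, end in $Z$, and have no other vertex in $Z$. The $x$-paths form a linkage with end set $Z_0$.

\begin{lem}\label{lem:attach}
Let $\PP$ be a linkage with end set $Z_0\cup\{z\}$, where $z\notin Z_0$. Then the edges of $\PP$, together with the edges of $A$ outside the $x$-paths, contain a partial packing. It covers all starts of $\PP$ and all mandatory pins of other colors that $A$ covers.
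\end{lem}
\begin{proof}
Replace the $x$-paths by the paths of $\PP$ ending in $Z_0$. This gives a partial packing. Let $P$ be the remaining path. If $z$ is an uncovered pin, add $P$ as a new piece.

Otherwise $z$ lies on a piece $K$ of $A$, and all its neighbors on $K$ belong to $Z$. So the last edge of $P$ is not in $K$. As the network is subcubic and pins have degree one, $z$ has degree two in $K$.

Suppose that $K$ is a path. If neither end has color $x$, then $K\cup P$ is a tripod. An end of color $x$ is optional, and we replace the part of $K$ between this end and $z$ by $P$.

Suppose that $K$ is a tripod. If the leg through $z$ has color $x$, its pin is optional and we make the same replacement. Otherwise we add $P$ and delete the part of this leg between $z$ and the center, which leaves two paths.
\end{proof}

\begin{cor}\label{cor:exist}
Suppose that for each color $x$ there are vertex-disjoint paths from all mandatory pins of color $x$ to pins of other colors. Then a packing exists.
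\end{cor}
\begin{proof}
Let $A$ be a partial packing covering as many mandatory pins as possible, and suppose it misses one of color $x$. Cutting the given paths at their first vertices in $Z$ yields a linkage larger than the family of $x$-paths. By the augmenting path proof of Menger's theorem, there is a linkage with exactly one more path than this family, whose starts and ends include those of the $x$-paths. Lemma~\ref{lem:attach} now contradicts the choice of $A$.
\end{proof}

\subsection{A List of Candidates}

\begin{lem}\label{lem:list}
Let $H$ be a subcubic network with $N$ edges and at most $R$ mandatory pins of each color, in which different edge sets have different costs. With $N^{O(R)}$ minimum cost flow computations and $N^{O(R)}$ further steps, one can construct a list $\LL$ of $N^{O(R)}$ tripods with the following property. If a subcubic network $J$ arises from $H$ by attaching optional pins of any positive prices, then every tripod of every optimal packing of $J$ belongs to $\LL$.
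\end{lem}
\begin{proof}
Consider all triples $(S,Y,F)$, where $S$ and $Y$ are sets of the same number, at most $R$, of vertices of $H$, and $F$ is a set of at most $R$ edges. For each triple compute a cheapest integral flow in $H-F$ with unit capacities, unit supplies at $S$ and unit demands at $Y$. Its edge set is unique if it exists. Regard this edge set as a spanning subgraph of $H$. A \emph{candidate leg} is a path that consists of a component of such a subgraph, possibly a single vertex, and one further edge. Let $\LL$ contain all tripods formed by three candidate legs.

Let $B$ be an optimal packing of $J$, and let $P_0$ be a leg of $B$ with color $x$ and center $v$. We show that $P_0$ is a candidate leg. Removing $P_0$ from $B$ leaves a partial packing $A$. Let $P_1,\dots,P_k$ be its $x$-paths, so $k<R$, and define $Z_0$ and $Z$ for $A$. Then $P_0,\dots,P_k$ is a linkage with end set $Z_0\cup\{v\}$. By Lemma~\ref{lem:attach} and the optimality of $B$, it is a cheapest linkage with an end set of the form $Z_0\cup\{z\}$, $z\in Z\setminus Z_0$.

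Define a residual digraph as follows. Each edge $e$ of a path $P_j$ gives a backward arc of length $-c(e)$. Each other edge $e$ gives an arc of length $c(e)$ in each direction whose tail is not in $Z$. No arc enters $Z_0\cup\{v\}$, because each of these vertices is a pin or has its other neighbors in $Z$. No arc leaves any other vertex of $Z$.

This digraph has no negative cycle, and no negative path from $v$ to $Z$. Otherwise, augmenting along it would give cheaper edge-disjoint paths from the same pins to a set $Z_0\cup\{z\}$, none passing through $Z$. In a subcubic graph these paths are vertex-disjoint, so they would form a cheaper linkage.

Let $\delta(a)$ be the distance from $v$ to the vertex $a$, and put
$$X:=\{a\mid\delta(a)<0\}.$$
Then $X\cap Z=\emptyset$. Because of the backward arcs, $X$ meets each $P_j$ in an initial segment $P_j'$, which may be empty, and $P_0'=P_0-v$. For the nonempty segments, let $S$ be the set of their first vertices, $Y$ the set of their last vertices, and $F$ the set of the edges that follow them on the paths $P_j$.

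We claim that these segments form a cheapest flow from $S$ to $Y$ in $J-F$. It suffices to check that, for the potential $\varphi:=\min(\delta,0)$, every residual arc $ab$ of this flow has length at least $\varphi(b)-\varphi(a)$.
\begin{itemize}
\item A backward arc on a segment has both ends in $X$ and is an arc of the digraph above. So the inequality holds.
\item If the arc belongs to an unused edge and $a\notin X$, then $\varphi(b)-\varphi(a)\le0$.
\item If the arc belongs to an unused edge and $a\in X$, then the edge lies on no $P_j$, since it is not in $F$. Also $a\notin Z$. So $ab$ is an arc of the digraph above, and its length is at least $\delta(b)-\delta(a)\ge\varphi(b)-\varphi(a)$.
\end{itemize}

The segments lie in $H$. So they form the flow computed for the triple consisting of $S$, $Y$ and the edges of $F$ that belong to $H$. The segment $P_0'$ is one of its components, and hence $P_0$ is a candidate leg.
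\end{proof}

\section{The Algorithm}\label{sec:alg}

\subsection{From Terminal Backup to Packings}

Given an instance of terminal backup, we build a subcubic graph $H$ with pins in four steps.
\begin{enumerate}
\item Replace every edge $e$ by $\min(\mu(e),R)$ parallel copies of cost $c(e)$.
\item Attach $R$ pins of color $t$ to every terminal $t$, and make $r(t)$ of them mandatory.
\item Replace every vertex $a$ of degree $k\ge4$ as follows. Number its edges $1,\dots,k$. For each $i$, create a path on new vertices $a_{ij}$, $j\ne i$, and attach edge $i$ to one end of this path. Join $a_{ij}$ to $a_{ji}$ for all $i<j$.
\item Subdivide every edge twice, and put its cost on one of the three parts.
\end{enumerate}
The edges created in steps 2 and 3 have cost zero. The graph $H$ has $N=O((nR)^2)$ edges.

\begin{lem}\label{lem:reduction}
The edges of $G$ used by a packing of $H$ form a solution of the same cost. Conversely, for every solution there is a packing of $H$ of at most the same cost.
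\end{lem}
\begin{proof}
In a packing, the $r(t)$ mandatory pins of color $t$ lie in different pieces, and each of these pieces contains a pin of another color. Contracting the gadgets gives $r(t)$ edge-disjoint paths from $t$ to other terminals.

Conversely, take a solution. We may assume that it has at most $R$ copies of each edge. Delete from $H$ the copies that it does not use. For a terminal $t$, extend its $r(t)$ edge-disjoint paths to distinct pins at both ends, using the mandatory pins at $t$. A path that passes a replaced vertex $a$ on the edges $i$ and $j$ is routed through $a_{ij}a_{ji}$. The resulting paths are vertex-disjoint. So Corollary~\ref{cor:exist}, which does not involve costs, gives a packing.
\end{proof}

Feasibility can be tested by one maximum flow computation per terminal, so we assume from now on that $H$ has a packing.

A \emph{site} is a mandatory pin or a vertex of degree three in $H$. For every site $v$ fix a neighbor $v'$. By step 4, the vertices $v'$ are distinct and have degree two. The \emph{dump} of $v$ is an optional pin $d_v$ attached to $v'$. All dumps have the same new color. Attaching dumps keeps the network subcubic.

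Let $H_0$ be $H$ together with the dumps of all mandatory pins, at price zero. Number its edges $e_1,\dots,e_\ell$, with the dump edges first, and replace each cost $c(e_i)$ by
\begin{equation}\label{eq:perturb}
2^{\ell}c(e_i)+2^{i-1}.
\end{equation}
All costs are now positive, and a packing that is optimal for the new costs is optimal for the old ones. Moreover, an edge set of $H_0$ can be read off from the last $\ell$ bits of its cost. In particular, Lemma~\ref{lem:list} applies to $H$, and we compute the list $\LL$ once.

Let $J$ be a network obtained from $H$ by attaching dumps. Here we also allow mandatory dumps of price zero. Define $\Phi(J)$ as the least cost of a packing of $J$ that either has no tripod, or has exactly one and this tripod belongs to $\LL$. We can compute $\Phi(J)$ with $|\LL|+1$ applications of Proposition~\ref{prop:oracle}: one to $J$, and one to each network obtained by deleting the vertices of a tripod in $\LL$.

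\subsection{Removing One Dump}

The algorithm deletes the dumps of $H_0$ one at a time. For this subsection, let $K$ be obtained from $H_0$ by deleting some dumps, and let $B$ be its optimal packing. Let $b$ be a dump covered by $B$, and let $O$ be the set of centers of $B$. By Proposition~\ref{prop:pieces}, every $v\in O$ is a site. We want to compute $\opt(K-b)$.

Given positive prices $\pi=(\pi_v)_{v\in O}$, let $K^\pi$ be $K$ together with the dumps $d_v$, $v\in O$, at these prices. We use the following observation twice. It holds whatever the positive price of $b$ is.

\begin{prop}\label{prop:absorb}
If an optimal packing of $K^\pi$ covers $d_v$, where $v\in O$, then $v$ is not a center of this packing.
\end{prop}
\begin{proof}
Otherwise the packing contains $vv'$, and $d_v$ is a pin of the tripod at $v$. This contradicts Proposition~\ref{prop:pieces}.
\end{proof}

\begin{lem}\label{lem:prices}
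There are positive prices $\pi$ such that $B$ is optimal in $K^\pi$ and, for every $S\subseteq O$, some optimal packing $B_S$ of $K^\pi$ satisfies
$$D(B,B_S)=S\cup\{d_v\mid v\in S\}.$$
These prices can be computed with $|O|+1$ evaluations of $\Phi$.
\end{lem}
\begin{proof}
Attach the dumps $d_v$ one after another. Choose each price $\pi_v$ so that the cheapest packing covering $d_v$ costs exactly $c(B)$. As $B-vv'+v'd_v$ is a packing, $\pi_v\ge c(vv')>0$. In the end $B$ is still optimal, and every $d_v$ is covered by some optimal packing.

Put $B_\emptyset:=B$. Given $B_S$ and $v\in O\setminus S$, Corollary~\ref{cor:step} yields an optimal packing $B'$ with $D(B_S,B')=\{d_v,q\}$. The vertex $v$ is a center of $B_S$, but by Proposition~\ref{prop:absorb} it is not a center of $B'$. So $q=v$, and we can take $B_{S\cup\{v\}}:=B'$.

To compute the prices, let $K_S$ be $K$ together with the dumps $d_v$, $v\in S$, as mandatory pins of price zero. Every packing of $K_S$ is a packing of $K^\pi$. So its cost in $K_S$ is at least $c(B)-\sum_{v\in S}\pi_v$, and $B_S$ attains this bound. The centers of $B_S$ are the vertices of $O\setminus S$, and its tripods belong to $\LL$ by Lemma~\ref{lem:list} applied to $K^\pi$. Therefore
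$$\Phi(K_S)=c(B)-\sum_{v\in S}\pi_v\qquad\mbox{whenever }|O\setminus S|\le1.$$
It follows that $\pi_v=\Phi(K_{O\setminus\{v\}})-\Phi(K_O)$.
\end{proof}

\begin{lem}\label{lem:remove}
For the prices of Lemma~\ref{lem:prices}, one has $\opt(K-b)=\Phi(K^\pi-b)$.
\end{lem}
\begin{proof}
Raise the price of $b$ in $K^\pi$ by $\opt(K^\pi-b)-\opt(K^\pi)\ge0$. The packings $B$ and $B_O$ both cover $b$ and remain optimal. The optimal packings of $K^\pi-b$ are now optimal as well.

Apply Corollary~\ref{cor:step} to $B_O$ and the pin $b$. As $B_O$ has no center, we obtain an optimal packing of $K^\pi-b$ with at most one tripod. By Lemma~\ref{lem:list}, this gives $\opt(K^\pi-b)=\Phi(K^\pi-b)$.

Next apply Corollary~\ref{cor:step} to $B$ and $b$. We obtain an optimal packing $B'$ of $K^\pi-b$ with $D(B,B')=\{b,q\}$. Suppose that $B'$ covers some $d_v$ with $v\in O$. Then $q=d_v$, so $v$ is still a center of $B'$, contrary to Proposition~\ref{prop:absorb}. Hence $B'$ is a packing of $K-b$, and $\opt(K-b)=\opt(K^\pi-b)$.
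\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each mandatory pin $p$, a packing of $H_0$ contains $pp'$ and a second edge at $p'$. These edges are distinct for different pins $p$. By \eqref{eq:perturb}, every dump edge is cheaper than every edge of $H$. So the paths $p,p',d_p$ form the optimal packing of $H_0$.

Delete the dumps of $H_0$ one at a time, maintaining the optimal packing. If the current packing does not cover the next dump, it stays optimal. Otherwise compute the prices of Lemma~\ref{lem:prices}, obtain the new optimal cost from Lemma~\ref{lem:remove}, and read off the new optimal packing from the last $\ell$ bits of this cost. In the end we have the optimal packing of $H$. By Lemma~\ref{lem:reduction} it gives a solution of minimum cost.

There are at most $N$ deletions, each with $O(N)$ evaluations of $\Phi$. Each evaluation applies Proposition~\ref{prop:oracle} $N^{O(R)}$ times. Every price is a difference of the costs of two edge sets of $H_0$, so all numbers have polynomial length. Since $N=O((nR)^2)$, the stated running time follows.
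\end{proof}

\section{Discussion}\label{sec:disc}

Apart from the list of Lemma~\ref{lem:list}, every part of the algorithm depends polynomially on $R$. For requirements given in unary, it would therefore be enough to optimize over networks that are promised to have an optimal packing with at most one tripod. We do not know how to do this in polynomial time. A leg need not be a shortest path, because it may have to give way to other paths of its own color. Our list guesses where each of these paths leaves the region around the leg, and there can be $R-1$ of them.

A second open case is the node-connectivity version of \cite{Fukunaga,HI}. There a vertex of capacity one can serve many terminals at once, so stars with more than three legs appear, and the reduction of Section~\ref{sec:alg} does not apply.

\end{document}
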